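\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\ud{\mathrm{d}}
\def\ve{\varepsilon}
\def\H{\mathcal{H}}

\begin{document}

\title{Strong approximation of time-changed stochastic differential equations via a single supermartingale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Jin and Kobayashi on the strong order of the Euler--Maruyama-type scheme for time-changed stochastic differential equations (SDEs) with two drifts and a time-varying Lipschitz bound. The solution, the sampling error and the approximation error are combined in one quadratic expression, which becomes a supermartingale after discounting. No preliminary moment bound, increment estimate or Burkholder--Davis--Gundy inequality is needed. The proof also widens the admissible range of the index of the subordinator.
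\end{abstract}

\section{Introduction}

Let $B$ be a Brownian motion and let $E$ be the inverse of a subordinator $D$ independent of $B$. The process $B\circ E$ rests whenever $D$ jumps, which makes it a standard model of subdiffusion. This paper concerns the SDE
\begin{equation}\label{SDE}
\ud X_t=H(E_t)\,\ud t+F(E_t,X_t)\,\ud E_t+G(E_t,X_t)\,\ud B_{E_t},\qquad X_0=x_0,
\end{equation}
and its Euler--Maruyama-type approximation $X^\delta$ on the random grid $\{D_{n\delta}\}$.

For $H\equiv0$, Jum and Kobayashi \cite{JumK} analyzed such a scheme through the duality principle of \cite{K}. Jin and Kobayashi \cite{JK21} allowed $H\not\equiv0$ and a Lipschitz bound $h(E_t)$ that grows with the time change. Their main result, Theorem 4.1 of \cite{JK21}, gives the strong order $\min\{\theta,1/2\}$ for coefficients that are $\theta$-H\"older in time. It assumes $\beta>(2q+1)/(2q+2)$, where $q$ and $\beta$ are the indices of regular variation of $h$ and of the Laplace exponent of $D$. The proof conditions on $D$ and then estimates, in turn, the moments of $\sup|X|$, the increments of $X$, a sum of squared random step sizes, and three error integrals. It applies the Burkholder--Davis--Gundy (BDG) and Gronwall inequalities both to the solution and to the error, and it imports an exponential moment criterion from \cite{JK19}.

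Two recent papers treat related schemes without the restriction $\beta>1/2$, for constants that do not grow with $E_t$. Bio\v{c}i\'c, Jin and Kobayashi \cite{BJK} apply exponential tilting to the conditional error on deterministic grids, for equations without a $\ud t$ drift. Guo, Liu and Zuo \cite{GLZ} handle superlinear coefficients and a state-dependent $\ud t$ drift with a sub-stepped scheme. They combine separate moment bounds for the solution and the scheme with a stability lemma proved by the It\^o formula and the Gronwall and BDG inequalities.

We address the following question:
\begin{itemize}
\item[\textbf{(A)}] Can the theorem of \cite{JK21} be proved in one step, without preliminary estimates on the solution or the scheme?
\end{itemize}
The answer is yes. We weight the squared sampling error by the amount that $E$ has yet to increase before the next grid point. The decay of this weight cancels the term that would otherwise call for an increment estimate, and one application of the It\^o formula produces a supermartingale that dominates the error. The argument only needs $\beta>2q/(2q+1)$. It also gives Theorem 4.2 of \cite{JK21}, on additive noise. The higher order schemes for $H\equiv0$ in Section 5 of \cite{JK21} are not considered here.

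The ingredients have precedents. Conditioning on $D$ follows \cite{JK19,JK21}. Weights that run down to zero at the next sampling time come from the stability theory of sampled-data control; see Naghshtabrizi, Hespanha and Teel \cite{NHT} and Fridman \cite{F}. Huang \cite{Hu} has studied the classical Euler--Maruyama scheme as an impulsive system. Discounting a nonnegative process and then taking a moment of order less than one is the idea behind Scheutzow's stochastic Gronwall lemma \cite{S}, and it is used in \cite{GLZ} for the moments of the scheme. Our contribution is the functional \eqref{W}, which makes all the separate estimates unnecessary.

Section \ref{s2} proves the one fact needed about $E_T$. Section \ref{s3} defines the scheme and records a maximal inequality. Section \ref{s4} proves the convergence theorems.

\section{Inverse subordinators and their exponential moments}\label{s2}

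Let $D$ be a subordinator with no drift, no killing and infinite L\'evy measure $\nu$, and write $\E[e^{-sD_u}]=e^{-u\psi(s)}$. Then $\psi(\infty)=\nu(0,\infty)=\infty$, and the paths of $D$ are strictly increasing and unbounded. Hence $E_t:=\inf\{u>0:D_u>t\}$ is continuous and nondecreasing, and $E_{D_u}=u$. Fix a horizon $T>0$.

We write $f\in\mathrm{RV}_p$ if $f$ is regularly varying at $\infty$ with index $p$. For such $f$, the ratio $f(s)/s^{p'}$ tends to $0$ if $p'>p$ and to $\infty$ if $p'<p$ (Proposition 1.5.1 of \cite{BGT}). The next lemma is known \cite{JumK,JK19}, but the Chernoff bound proves it directly.

\begin{lemma}\label{exp}
Let $r=1$, or let $\psi\in\mathrm{RV}_\beta$ with $\beta\in(0,1)$ and $1\le r<1/(1-\beta)$. Then $\E[e^{cE_T^r}]<\infty$ for all $c>0$.
\end{lemma}

\begin{proof}
In both cases $s^{1/r-1}\psi(s)\to\infty$ as $s\to\infty$. By Markov's inequality for $\exp(-sD_{s^{1/r}})$,
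\[
\P(E_T^r>s)\le\P(D_{s^{1/r}}\le T)\le\exp\bigl(sT-s^{1/r}\psi(s)\bigr),
\]
and this is at most $e^{-(c+1)s}$ for all large $s$.
\end{proof}

\section{The approximation scheme and a maximal inequality}\label{s3}

Let $B$ be $m$-dimensional, let $x_0\in\R^d$, and let $H$, $F$, $G$ be continuous with values in $\R^d$, $\R^d$, $\R^{d\times m}$. All norms are Euclidean. Assume that there is a continuous, nondecreasing $h:[0,\infty)\to[0,\infty)$ such that for all $u\ge0$ and $x,y\in\R^d$,
\begin{itemize}
\item[$\H_1$:] $|F(u,x)-F(u,y)|+|G(u,x)-G(u,y)|\le h(u)|x-y|$;
\item[$\H_2$:] $|H(u)|+|F(u,x)|+|G(u,x)|\le h(u)(1+|x|)$.
\end{itemize}
The coefficients are then process Lipschitz, so \eqref{SDE} has a unique continuous strong solution (Theorem V.7 of \cite{P}).

Fix $\delta\in(0,1)$ and put $\tau_n:=D_{n\delta}$. We call the intervals $[\tau_n,\tau_{n+1})$ \emph{cells}; finitely many of them meet $[0,T]$. For $t\in[\tau_n,\tau_{n+1})$, let
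\[
\bar t:=\tau_n,\qquad E^\delta_t:=E_{\bar t}=n\delta,\qquad \rho_t:=(n+1)\delta-E_t .
\]
Both $E_t-E^\delta_t$ and $\rho_t$ lie in $[0,\delta]$. Since $E$ is continuous,
\begin{equation}\label{rho}
\ud\rho_t=-\ud E_t\ \text{ on each cell},\qquad \rho_{\tau_n-}=0,\qquad\rho_{\tau_n}=\delta\qquad(n\ge1).
\end{equation}
The continuously interpolated scheme of \cite{JK21} is the continuous process given by
\begin{equation}\label{EM}
\ud X^\delta_t=H(E^\delta_t)\,\ud t+F(E^\delta_t,X^\delta_{\bar t})\,\ud E_t+G(E^\delta_t,X^\delta_{\bar t})\,\ud B_{E_t},\qquad X^\delta_0=x_0.
\end{equation}

Let $\P_B$ and $\E_B$ denote probability and expectation with the path of $D$ held fixed. By independence, under $\P_B$ the function $E$ and the cells are deterministic, $B\circ E$ is a continuous martingale with covariation $E_tI_m$, and \eqref{SDE} and \eqref{EM} remain valid. All stochastic calculus below is done under $\P_B$, so any function of $E_T$ is a constant.

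\begin{lemma}\label{max}
Let $\lambda,W_0>0$ be constants, $M$ a continuous local martingale, and $(W_t)_{t\in[0,T]}$ a nonnegative semimartingale that starts at $W_0$ and is continuous on each cell. Suppose that
\[
\ud W_t\le\lambda W_t(\ud t+\ud E_t)+\ud M_t\ \text{ on each cell},\qquad W_{\tau_n}\le e^{\lambda\delta}W_{\tau_n-}\ \text{ for } 0<\tau_n\le T.
\]
Then $\E_B\bigl[\sup_{t\le T}\sqrt{W_t}\bigr]\le2\sqrt{W_0}\,e^{\lambda(T+2E_T)/2}$.
\end{lemma}

\begin{proof}
Let $\Lambda_t:=\lambda(t+E_t+E^\delta_t)\le\lambda(T+2E_T)$. On each cell $\ud(e^{-\Lambda}W)\le e^{-\Lambda}\ud M$. At $\tau_n$ the function $\Lambda$ jumps by $\lambda\delta$, so $e^{-\Lambda}W$ does not jump upward. Thus
\[
0\le e^{-\Lambda_t}W_t\le U_t:=W_0+\int_0^te^{-\Lambda_s}\ud M_s .
\]
For $y^2>W_0$, the process $U$ stopped on reaching $y^2$ is a bounded martingale, so $\P_B(\sup_{t\le T}U_t\ge y^2)\le W_0/y^2$. Hence $\E_B[\sup_{t\le T}\sqrt{U_t}]\le\int_0^\infty\min\{1,W_0/y^2\}\,\ud y=2\sqrt{W_0}$.
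\end{proof}

\section{Rates of convergence for the Euler--Maruyama-type scheme}\label{s4}

For the main theorem, assume that there are $K>0$ and $\theta\in(0,1]$ such that for all $u,v\ge0$ and $x\in\R^d$,
\begin{itemize}
\item[$\H_3$:] $|H(u)-H(v)|+|F(u,x)-F(v,x)|+|G(u,x)-G(v,x)|\le K|u-v|^\theta(1+|x|)$.
\end{itemize}

\begin{theorem}\label{main}
Suppose that $\H_1$, $\H_2$, $\H_3$ and one of the following conditions hold:
\begin{enumerate}[(a)]
\item $h$ is constant;
\item $h\in\mathrm{RV}_q$ with $q\ge0$, and $\psi\in\mathrm{RV}_\beta$ with $\beta\in(2q/(2q+1),1)$.
\end{enumerate}
Then there is a constant $C$ such that for all $\delta\in(0,1)$,
\[
\E\Bigl[\sup_{0\le t\le T}|X_t-X^\delta_t|\Bigr]\le C\delta^{\min\{\theta,1/2\}}.
\]
\end{theorem}

This contains Theorem 4.1 of \cite{JK21}, which further requires $\psi\in\mathrm{RV}_\beta$ with $\beta>1/2$ in case (a), and $\beta>(2q+1)/(2q+2)$ in case (b).

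\begin{proof}
Fix the path of $D$. Put $L:=1+K+h(E_T)$ and $\ve:=\delta^{\min\{\theta,1/2\}}$, so that $\delta^\theta\le\ve$ and $\rho_t\le\ve^2$. With $Z_t:=X_t-X^\delta_t$ and $R_t:=X_t-X^\delta_{\bar t}$, define
\begin{equation}\label{W}
W_t:=\ve^2(1+|X_t|^2)+\rho_t|R_t|^2+\frac{|Z_t|^2}{3L^2}.
\end{equation}
We check that Lemma \ref{max} applies to $W$ with $\lambda=6L^2$.

Abbreviate the coefficients in \eqref{SDE} to $H,F,G$, and subtract \eqref{EM} to write $\ud Z=a\,\ud t+b\,\ud E+\sigma\,\ud B_E$. Changing the time argument by $\H_3$, and then the space argument by $\H_1$, gives
\begin{equation}\label{coef}
|a|\le L\ve(1+|X|),\qquad |b|+|\sigma|\le L\bigl(\ve+\ve|X|+|R|\bigr).
\end{equation}
On a cell, $\ud R=\ud X$ and $\ud\rho=-\ud E$. The It\^o formula and the inequality $2\langle x,y\rangle\le|x|^2+|y|^2$ therefore yield
\begin{equation}\label{ito}
\begin{split}
\ud W\le{}&\Bigl[W+(\ve^2+\rho)|H|^2+\frac{|a|^2}{3L^2}\Bigr]\ud t\\
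&+\Bigl[W+(\ve^2+\rho)\bigl(|F|^2+|G|^2\bigr)+\frac{|b|^2+|\sigma|^2}{3L^2}-|R|^2\Bigr]\ud E+\ud M,
\end{split}
\end{equation}
where $\ud M:=2\{(\ve^2X+\rho R)^\top G+Z^\top\sigma/(3L^2)\}\,\ud B_E$. By $\H_2$ and $\rho\le\ve^2$,
\[
(\ve^2+\rho)\bigl(|H|^2+|F|^2+|G|^2\bigr)\le4L^2\ve^2(1+|X|^2)\le4L^2W.
\]
By \eqref{coef},
\[
\frac{|a|^2}{3L^2}\le W,\qquad\frac{|b|^2+|\sigma|^2}{3L^2}-|R|^2\le\ve^2(1+|X|^2)\le W.
\]
So each bracket in \eqref{ito} is at most $6L^2W$. At a grid point $R_{\tau_n}=Z_{\tau_n}$, and \eqref{rho} gives
\begin{equation}\label{jump}
W_{\tau_n}=W_{\tau_n-}+\delta|Z_{\tau_n}|^2\le(1+3L^2\delta)W_{\tau_n-}\le e^{6L^2\delta}W_{\tau_n-}.
\end{equation}
Since $W_0=\ve^2(1+|x_0|^2)$ and $|Z|\le2L\sqrt W$, Lemma \ref{max} shows that
\begin{equation}\label{cond}
\E_B\Bigl[\sup_{t\le T}|Z_t|\Bigr]\le4\ve\sqrt{1+|x_0|^2}\;Le^{3L^2(T+2E_T)}.
\end{equation}

It remains to average over $D$. Take $r=1$ in case (a). In case (b), take $r\in(2q+1,1/(1-\beta))$; this interval is nonempty by the assumption on $\beta$. In both cases $h^2(u)=O(u^{r-1})$ as $u\to\infty$. Hence the right side of \eqref{cond} is at most $c\,e^{cE_T^r}\ve$ for a non-random $c$ independent of $\delta$, and Lemma \ref{exp} completes the proof.
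\end{proof}

\begin{remark}
(1) The same computation bounds every moment of the error, including the second moment estimated in \cite{JK21}. Given $p\ge1$, let $\kappa:=2p-1$ and replace $3L^2$ by $3\kappa L^2$ in \eqref{W}. The Cauchy--Schwarz inequality gives
\[
\ud[M,M]\le4W\Bigl\{(\ve^2+\rho)|G|^2+\frac{|\sigma|^2}{3\kappa L^2}\Bigr\}\ud E.
\]
In $\ud(W^p)=pW^{p-1}\{\ud W+\frac{p-1}{2W}\ud[M,M]\}$, the second order term thus at worst multiplies the terms $|G|^2$ and $|\sigma|^2$ of \eqref{ito} by $\kappa$. The term $-|R|^2$ still cancels, both brackets are at most $6\kappa L^2W$, and \eqref{jump} holds with $\kappa L^2$ in place of $L^2$. Lemma \ref{max}, applied to $W^p$ with $\lambda=6p\kappa L^2$, and Lemma \ref{exp} now give $\E[\sup_{t\le T}|Z_t|^p]\le C_p\ve^p$.

(2) For $d=2$ and $q\in(0,1]$, the threshold $2q/(2q+1)$ cannot be lowered. Let $m=1$, $|x_0|=1$, $H=F=0$ and $G(u,x)=(1+u)^qJx$, where $J$ is the rotation by $\pi/2$. Let $D$ be $\beta$-stable with $\beta<2q/(2q+1)$. Then $\ud|X|^2=(1+E)^{2q}|X|^2\ud E$, so $|X_T|\ge\exp(E_T^{2q+1}/(4q+2))$. By Theorem 1 of \cite{JK19}, $\E[e^{cE_T^r}]=\infty$ whenever $c>0$ and $r>1/(1-\beta)$, so $\E|X_T|=\infty$. On the other hand, each step of the scheme multiplies $\E_B|X^\delta|^2$ by at most $1+(1+E_T)^{2q}$, and there are at most $1+E_T/\delta$ steps. Lemma \ref{exp} with some $r>1$ gives $\E|X^\delta_T|^2<\infty$. The mean error is therefore infinite for every $\delta$.
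\end{remark}

The same functional gives the improved rate for additive noise, which is Theorem 4.2 of \cite{JK21}. Let $d=m=1$ and $G(u,x)=G(u)$. In place of $\H_3$, assume that there are $K>0$, $\theta\in(0,1]$ and a continuous, nondecreasing $k:[0,\infty)\to(0,\infty)$ such that
\begin{itemize}
\item[$\H_4$:] $F\in C^{1,2}$, \ $|H(u)-H(v)|+|G(u)-G(v)|\le K|u-v|^\theta$, \ and\\
$\bigl(|F_u|+|F_xH|+|F_xF|+|F_xG|+|F_{xx}G^2|\bigr)(u,x)\le k(u)(1+|x|)$.
\end{itemize}

\begin{theorem}
Suppose that $\H_1$, $\H_2$, $\H_4$ and one of the following conditions hold:
\begin{enumerate}[(a)]
\item $h$ and $k$ are constant;
\item $h\in\mathrm{RV}_q$ and $\log k\in\mathrm{RV}_{\tilde q}$ with $q,\tilde q\ge0$, and $\psi\in\mathrm{RV}_\beta$ with $\beta\in(1-1/q_*,1)$, where $q_*:=\max\{2q+1,\tilde q\}$.
\end{enumerate}
Then there is a constant $C$ such that $\E[\sup_{0\le t\le T}|X_t-X^\delta_t|]\le C\delta^\theta$ for all $\delta\in(0,1)$.
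\end{theorem}

\begin{proof}
Keep $L$, but now put $\ve:=(1+K+k(E_T))\delta^\theta$ and
\[
N_t:=F(E_t,X_t)-F(E_{\bar t},X_{\bar t}),\qquad Z_t:=X_t-X^\delta_t+\rho_tN_t,\qquad R_t:=X_{\bar t}-X^\delta_{\bar t}.
\]
The product $\rho N$ vanishes at both ends of each cell, so $Z$ is continuous and $R_{\tau_n}=Z_{\tau_n}$. On a cell $\ud(\rho N)=-N\,\ud E+\rho\,\ud N$, and the first term removes $N\,\ud E$ from $\ud(X-X^\delta)$. By the It\^o formula for $N$, we get $\ud Z=a\,\ud t+b\,\ud E+\sigma\,\ud B_E$ with
\begin{align*}
a&=H(E_t)-H(E^\delta_t)+\rho F_xH,\qquad\sigma=G(E_t)-G(E^\delta_t)+\rho F_xG,\\
b&=F(E^\delta_t,X_{\bar t})-F(E^\delta_t,X^\delta_{\bar t})+\rho\bigl(F_u+F_xF+\tfrac12F_{xx}G^2\bigr),
\end{align*}
where the factors of $\rho$ are evaluated at $(E_t,X_t)$. By $\H_1$ and $\H_4$, these coefficients satisfy \eqref{coef}.

Define $W$ by \eqref{W}. As $R$ is now constant on cells, \eqref{ito} holds with $\ve^2$ in place of $\ve^2+\rho$ and with the term $\rho R$ deleted from $M$. Both brackets are thus at most $6L^2W$, without any need for $\rho\le\ve^2$, and \eqref{jump} is unchanged. By $\H_2$ and $\delta\le\ve$,
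\[
\sup_{t\le T}|X_t-X^\delta_t|\le\sup_{t\le T}|Z_t|+2L\ve\sup_{t\le T}(1+|X_t|)\le5L\sup_{t\le T}\sqrt{W_t}.
\]
Lemma \ref{max} bounds the $\P_B$-expectation of the right side by $10\ve\sqrt{1+x_0^2}\,Le^{3L^2(T+2E_T)}$. This is at most $c\,e^{cE_T^r}\delta^\theta$, with $r=1$ in case (a) and $r\in(q_*,1/(1-\beta))$ in case (b). Lemma \ref{exp} completes the proof.
\end{proof}

\end{document}
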